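\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{arg\,min}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
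\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Universality under dependent sampling]{Universality of regularized regression estimators under dependent sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact asymptotics for regularized regression are computed for Gaussian designs and carried to other designs by universality theorems. Most such theorems require independent observations and a dimension $n$ proportional to the sample size $m$, and many require delocalized estimators. We prove universality without these restrictions.

We consider designs whose rows are Lipschitz functions of Gaussian inputs with limited overlap, in any dimension with $\log n=o(m)$. On a bounded convex parameter set of Gaussian width $O(\sqrt m)$, we determine the largest error that the Gaussian approximation makes in the optimum of a Lipschitz cost, convex or not. Up to a power of $(\log n)/m$, it equals the largest Wasserstein distance from Gaussianity of a single linear projection of the design. For the square loss and a stationary, weakly dependent, possibly nonlinear time series, even this obstruction disappears. For every penalty and every constraint set of that size, the optimum is asymptotically determined by the autocovariances. The response may be endogenous, as in an autoregression. The condition $\log n=o(m)$ is necessary.

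The proofs rest on a smoothing of the minimum along a generic chaining tree, whose Hessian is controlled by the Gaussian width of the parameter set instead of its dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Given centered observations $(x_i,y_i)$, $i\in[m]$, consider an estimator
\begin{equation}\label{eq:est}
\hat\mu\in\argmin_{\mu\in\mathcal M}\bigg\{\frac1m\sum_{i=1}^m\psi(x_i^\top\mu-y_i)+f(\mu)\bigg\},
\end{equation}
with a loss $\psi$, a penalty $f$ and a constraint set $\mathcal M$. Let $A\in\R^{m\times n}$ have rows $a_i=(x_i,y_i)$, and put $w=(\mu,-1)$. The cost depends on the data only through $Aw$. Let $G$ be the \emph{Gaussian analogue} of $A$: the centered Gaussian matrix whose rows satisfy $\E g_ig_j^\top=\E a_ia_j^\top$ for all $i,j$.

For Gaussian data, the Convex Gaussian Min-Max Theorem (CGMT) \cite{Gor,Sto,TAH} gives a precise description of many estimators \eqref{eq:est}, and it is valid in every dimension. Han and Shen \cite{HS} showed how to transfer such descriptions to non-Gaussian designs. Their framework has three main hypotheses:
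\begin{enumerate}
\item[(i)] the entries of the design are independent;
\item[(ii)] $m$ and $n$ are of the same order;
\item[(iii)] the estimator obeys an $\ell_\infty$ bound, to be proved separately for each problem.
\end{enumerate}
They showed that independent isotropic rows are not enough for universality, and asked which kinds of dependence within a row are admissible.

These hypotheses exclude two standard uses of regularization. In time series, spatial, clustered and augmented data, the observations themselves are dependent. In sparse estimation, $n$ may be far larger than $m$. This leads to the following question.

\begin{question}\label{q:main}
For dependent observations in arbitrary dimension, what obstructs the replacement of $A$ by $G$ in an optimization problem?
\end{question}

\subsection{A local-to-global principle}
One obstruction is evident. If $Aw$ is far from $Gw$ in law for a single parameter $w$, then some cost detects it. Our first result says that there is no other.

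Let $\sD(T)$ be the largest error of the Gaussian approximation over all Lipschitz costs on a set $T$, and let $\bar d$ be the normalized $\ell_1$ Wasserstein distance on $\R^m$. Suppose that each row of $A$ is a Lipschitz function of Gaussian inputs, and shares inputs with at most $q$ rows. Theorem \ref{thm:main} shows that for bounded convex $T$ of Gaussian width $O(\sqrt m)$,
\begin{equation}\label{eq:intro}
\sD(T)=\sup_{w\in T}\bar d(Aw,Gw)+O\bigg(\Big(\frac{q^5\log(2n)}{m}\Big)^{1/10}\bigg).
\end{equation}
The costs may be non-convex and non-separable, and need no regularity in $w$. The rows need not be identically distributed, and their dependency graph is arbitrary. The $\ell_\infty$ condition (iii) is one way of making the first term small; see Proposition \ref{prop:pointwise}.

\subsection{Time series regression}
For the square loss, the first term in \eqref{eq:intro} can be removed. Let $(a_i)$ be a stationary process, Lipschitz in its Gaussian innovations, with summable and polynomially decaying Lipschitz constants. Theorem \ref{thm:ts} shows that for \emph{every} penalty $f$ and \emph{every} bounded set $T$ of width $O(\sqrt m)$,
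\begin{equation}\label{eq:intro2}
\inf_{w\in T}\Big\{\frac1m\|Aw\|^2+f(w)\Big\}=\inf_{w\in T}\Big\{\frac1m\|Gw\|^2+f(w)\Big\}+O_{\mathbb P}\bigg(\Big(\frac{\log(2n)}m\Big)^{c}\bigg).
\end{equation}
No projection of the data has to be close to Gaussian, and no regression model is assumed. This covers the Lasso, non-convex penalties and best subset selection, fitted to linear or nonlinear vector autoregressions. Every property of the estimator that is certified by a gap in the Gaussian cost carries over (Corollary \ref{cor:est}).

\subsection{Method of proof}
The usual argument replaces the minimum by a soft minimum over a net. The resulting error involves the logarithm of the size of the net, which is too large when $n\gg m$. We instead use a different temperature at each node of Talagrand's chaining tree, and smooth the cost in the residual at the same scale. The Hessian of the resulting function is a combination of tensor products of rank-one matrices, with total weight governed by the Gaussian width (Lemma \ref{lem:smooth}).

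Gaussian interpolation pairs this Hessian with the fluctuations of a Stein kernel of $A$. We show that these fluctuations are controlled by a seminorm on $\R^n$ with Gaussian mean $O(\sqrt{\log n})$. This seminorm plays the role of the $\ell_\infty$ norm for a dependent design. Because its mean is small, $T$ splits into $e^{o(m)}$ cells, on each of which only one projection of $A$ remains non-Gaussian (Proposition \ref{prop:pin}).

\subsection{Related literature}
For independent entries, universality results include \cite{KM,OT,HS}. Oymak and Tropp \cite{OT} treat restricted minimum singular values, with errors measured against the ambient dimension. They suggest that $\min_w\{\|Aw\|^2+f(w)\}$ is universal, and observe that $\min_w\|Aw\|_1$ need not be. Equations \eqref{eq:intro} and \eqref{eq:intro2} account for both phenomena.

For independent rows and $m\asymp n$, see \cite{HL,MS,LS}. The closest precursor of \eqref{eq:intro} is the theorem of Montanari and Saeed \cite{MS}, in which asymptotic normality of projections implies universality of empirical risk minimization. Models that retain a low-dimensional non-Gaussian component were introduced for random features in \cite{WHLFM}, and for convex problems in \cite{YLTL,ZLTL}.

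For dependent observations, the closest work is that of Mallory, Huang and Austern \cite{MHA}. They treat ridge-penalized logistic regression with $m\asymp n$, assuming Gaussian approximation of projections. Linearly mixed designs are studied for ridge regression in \cite{MH}, and for the Lasso with $m\asymp n$ and sparsity $o(m)$ in \cite{MP}. Dependence on autocovariances alone is known for limiting spectral distributions \cite{BMP}. The theory of the Lasso for time series, as in \cite{BM}, gives rates of convergence. We know of no earlier universality theorem for general penalties with dependent observations.

Several tools are borrowed. Soft maxima are used for Gaussian approximation in \cite{CCK}, and interpolation with Stein kernels in \cite{NPV}. Nested soft maxima occur in Guerra's bound for spin glasses \cite{Gue}. Chaining partitions are used to approximate Gaussian suprema in \cite{DNOS}, and decompositions driven by small Gaussian width appear in \cite{Eld}. Our dependence condition for time series is a Lipschitz form of that of Wu \cite{Wu}.

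Our hypotheses imply sub-Gaussian tails. We therefore do not recover the finite-moment results of \cite{HS}, nor the full sub-Gaussian class of \cite{MS}, nor the dense mixing allowed in \cite{MH,MP}. The exponents in our bounds are not optimized.

\subsection{Organization}
Section \ref{sec:general} treats general costs. Section \ref{sec:ts} treats time series and gives counterexamples. The proofs are in Sections \ref{sec:pf2} and \ref{sec:pf3}. The standard facts (T1)--(T7) used there are stated in Appendix \ref{sec:tools}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and $\langle\cdot,\cdot\rangle$ for the Euclidean or Hilbert--Schmidt inner product. For a nonempty bounded set $T\subset\R^n$ and $g\sim N(0,I_n)$, put
\[
\rad(T)=\sup_{w\in T}\|w\|,\qquad \sw(T)=\E\sup_{w\in T}\langle g,w\rangle,\qquad \sz(T)=\rad(T)+\frac{\sw(T)}{\sqrt m}.
\]
For random vectors in $\R^m$, $\bar d(Y,Y')$ is the infimum of $\E\|Y-Y'\|_1/m$ over all couplings. A centered random matrix $X$ is \emph{$\kappa$-sub-Gaussian} if $\E e^{\langle H,X\rangle}\le e^{\kappa^2\|H\|_\HS^2/2}$ for all $H$. The letter $C$ denotes absolute constants unless stated otherwise.

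\section{Universality of general cost optimum}\label{sec:general}

\subsection{Basic setup and assumptions}

\begin{assumption}[Local design]\label{as:local}
There are a standard Gaussian vector $\gamma\in\R^d$ and nonempty sets $I_1,\dots,I_m\subset[d]$ with the following properties. Each row $a_i$ is a centered, $\Lambda$-Lipschitz function of $\gamma_{I_i}$. Each $I_i$ intersects at most $q$ of the sets $I_1,\dots,I_m$.
\end{assumption}

We write $i\sim j$ if $I_i\cap I_j\ne\emptyset$, and set
\[
\Sigma_{ij}=\E a_ia_j^\top,\qquad \eps=\frac{q^5\log(2n)}{m}.
\]
The number $d$ is unrestricted. The case $q=1$ includes independent rows with independent uniform entries, strongly log-concave rows, and Lipschitz random features. Larger $q$ allows moving windows, finite-range random fields, clusters, and several augmentations of one sample.

\begin{assumption}[Cost]\label{as:cost}
The function $F:T\times\R^m\to\R$ satisfies $\inf_wF(w,0)>-\infty$ and
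\[
|F(w,z)-F(w,z')|\le\|z-z'\|_1/m\qquad(w\in T,\ z,z'\in\R^m).
\]
\end{assumption}

We call such an $F$ \emph{admissible}, and define
\[
\Phi_F(X)=\inf_{w\in T}F(w,Xw),\qquad \sD(T)=\sup_{F\text{ admissible}}\E\big|\Phi_F(A)-\E\Phi_F(G)\big|.
\]

\begin{example}[Robust losses and Gordon's costs]
The cost $m^{-1}\sum_i\psi_i(z_i)+f(w)$ is admissible when the $\psi_i$ are $1$-Lipschitz and $f$ is bounded below. So is $\sup_{u\in U}\{u^\top z/m+Q(u,w)\}$, for any $U\subset[-1,1]^m$ and any bounded $Q$.
\end{example}

\begin{example}[Several indices]
A cost depending on $Aw_1,\dots,Aw_k$ is a cost for the block diagonal matrix $I_k\otimes A$. This matrix satisfies Assumption \ref{as:local} with $kq$ in place of $q$. Multi-index models are thus a special case of dependent rows.
\end{example}

\subsection{Universality of the optimum}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:local} holds and $\eps\le1$. For every bounded $T\subset\R^n$,
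\[
\sup_{w\in T}\bar d(Aw,Gw)\ \le\ \sD(T)\ \le\ \sup_{w\in\conv T}\bar d(Aw,Gw)+C\Lambda\,\sz(T)\,\eps^{1/10}.
\]
\end{theorem}

If $\sz(T)\le R$, then $\Lambda R$ is the natural scale of the problem. This holds, up to a constant factor, for subsets of the Euclidean ball of radius $R$ in each of the following cases: $n\le Cm$; the vectors are $k$-sparse with $k\log(en/k)\le m$; or $\|w\|_1\le R\sqrt{m/\log(2n)}$. If $a_i=M\tilde a_i$ for a fixed matrix $M$, one may apply the theorem to $\tilde a_i$ and $M^\top T$. Ill-conditioned covariances are therefore allowed.

The theorem follows from a description of the optimum that remains valid when universality fails.

\begin{proposition}\label{prop:pin}
Suppose that Assumption \ref{as:local} holds, $\eps\le1$, and $T$ is finite. Let $G'$ be a copy of $G$, with $A,G,G'$ independent. There are a partition $(T_\nu)$ of $T$ and points $c_\nu\in\conv T_\nu$ such that, for every admissible $F$ and for $X\in\{A,G'\}$,
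\[
\E\Big|\Phi_F(X)-\min_\nu\E\min_{w\in T_\nu}F\big(w,Xc_\nu+G(w-c_\nu)\big)\Big|\le C\Lambda\,\sz(T)\,\eps^{1/10}.
\]
\end{proposition}

The next bound connects Theorem \ref{thm:main} with delocalization.

\begin{proposition}\label{prop:pointwise}
Suppose that $a_i=B_i\chi$, where $\chi_k$ is a centered $1$-Lipschitz function of $\gamma_k$ for each $k$. Suppose also that the columns of $B_i$ outside $I_i$ vanish, with $(I_i)$ as in Assumption \ref{as:local}. Then
\[
\bar d(Aw,Gw)\le C\sqrt q\,\max_i\|B_i^\top w\|_4 .
\]
\end{proposition}

For independent entries of this form the bound is $C\|w\|_4$. In our normalization, the constraint of \cite{HS} reads $\|w\|_\infty\le L_n/\sqrt m$ with $m\asymp n$, which gives $\|w\|_4=O(L_nn^{-1/4})$.

\subsection{Universality of the optimizer}

\begin{corollary}\label{cor:opt}
Let $F$ be admissible and $S\subset T$. If $\rho=\E\inf_{w\in S}F(w,Gw)-\E\Phi_F(G)>0$, then, outside an event of probability at most $2\sD(T)/\rho$, no minimizer of $F(w,Aw)$ over $T$ lies in $S$.
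\end{corollary}

\section{Applications to time series regression}\label{sec:ts}

\subsection{General regression setting}

\begin{assumption}[Stationary design]\label{as:ts}
The rows are centered and have the form $a_i=\varphi(\gamma_i,\gamma_{i-1},\dots)$, where $(\gamma_k)_{k\in\Z}$ are independent standard Gaussian vectors of any fixed dimension. For some $\alpha\in(0,1]$,
\[
\|\varphi(x_0,x_1,\dots)-\varphi(x_0',x_1',\dots)\|\le\Lambda\sum_{k\ge0}(1+k)^{-1-\alpha}\|x_k-x_k'\|.
\]
\end{assumption}

Here $G$ consists of $m$ steps of the stationary Gaussian process with the autocovariances of $(a_i)$. For $f:T\to\R$ bounded below, put
\[
\Psi(X)=\Psi_{T,f}(X)=\inf_{w\in T}\Big\{\frac1m\|Xw\|^2+f(w)\Big\},\qquad \delta=\frac{\log(2n)}{m}.
\]

\begin{theorem}\label{thm:ts}
Suppose that Assumption \ref{as:ts} holds. There is a constant $C_\alpha$, depending only on $\alpha$, such that the following hold for every bounded $T\subset\R^n$.
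\begin{enumerate}
\item $\sD(T)\le\sup_{w\in\conv T}\bar d(Aw,Gw)+C_\alpha\Lambda\,\sz(T)\,\delta^{\alpha/40}$.
\item For every $f:T\to\R$ that is bounded below,
\[
\E\big|\Psi(A)-\E\Psi(G)\big|\le\mathcal E:=C_\alpha\Lambda^2\,\sz(T)^2\,\delta^{\alpha/40}.
\]
\end{enumerate}
\end{theorem}

Write $\hat w_X$ for a minimizer in the definition of $\Psi(X)$.

\begin{corollary}\label{cor:est}
In the setting of Theorem \ref{thm:ts}(2), the following hold.
\begin{enumerate}
\item Let $S\subset T$ and $\rho=\E\Psi_{S,f}(G)-\E\Psi_{T,f}(G)>0$. Outside an event of probability at most $2\mathcal E/\rho$, no minimizer $\hat w_A$ lies in $S$.
\item Let $T$ be compact and convex, and let $f$ be continuous and $\kappa$-strongly convex. For every $1$-Lipschitz $h:\R^n\to\R$,
\[
\E\big|h(\hat w_A)-\E h(\hat w_G)\big|\le2\sqrt{\mathcal E/\kappa}.
\]
\end{enumerate}
\end{corollary}

Part (1) corresponds to the structural universality theorem of \cite{HS}, with the $\ell_\infty$ hypothesis removed. Part (2) applies, for instance, to the estimation error of the elastic net constrained to $T$.

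\begin{remark}
If $\Sigma_{ij}=R_{ij}\Sigma$, then $G$ has the law of $R^{1/2}Z\Sigma^{1/2}$, where $Z$ has independent standard Gaussian entries. In that case $\Psi(G)$ is a min-max problem to which the CGMT applies. We do not solve the Gaussian problem for general autocovariances.
\end{remark}

\subsection{Examples}

\begin{example}[Autoregressions]
Let $(s_i)$ be the stationary solution of $s_i=h(s_{i-1},\gamma_i)$, where $h$ is a strict contraction in its first argument and Lipschitz in its second. Any centered Lipschitz function $a_i$ of $(s_{i-1},s_i)$ satisfies Assumption \ref{as:ts}. This includes contractive vector autoregressions with innovations that are Lipschitz images of Gaussian vectors, and contractive recurrent networks. Taking $x_i=s_{i-1}$ and $y_i$ to be a coordinate of $s_i$, both centered, gives penalized autoregression. The response then affects all later covariates, and the fitted linear model may be wrong.
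\end{example}

Discrete innovations can be handled by approximation, with a loss in the rate.

\begin{corollary}\label{cor:linear}
Let $a_i=\sum_{k\ge0}B_k\chi_{i-k}$ with $\|B_k\|_\op\le\Lambda(1+k)^{-1-\alpha}$. Suppose that the vectors $\chi_k$ are i.i.d., with independent centered coordinates in $[-1,1]$. For fixed $\Lambda$ and $\alpha$, as $\delta\to0$,
\[
\E\big|\Psi(A)-\E\Psi(G)\big|\le o(1)\,\sz(T)^2
\]
uniformly over $T$, $f$ and such processes.
\end{corollary}

\subsection{Non-universality}
Neither the dimension condition nor locality can be dropped.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Let $A$ have independent entries, uniform on $[-\sqrt3,\sqrt3]$. If $m\to\infty$ and $\liminf(\log n)/m>0$, there are sets $T$ with $\sz(T)\le2$ such that $\Psi_{T,0}(A)$ and $\Psi_{T,0}(G)$ have different limits in probability.
\item For $m=n$, there are a design satisfying Assumption \ref{as:local} with $q=m$ and $\Lambda\le2$, and a convex set $T$ with $\sz(T)\le2$, such that $\sup_{w\in T}\bar d(Aw,Gw)\le2/\sqrt m$ while $\sD(T)$ stays bounded away from zero.
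\end{enumerate}
\end{proposition}

\section{Proofs for Section \ref{sec:general}}\label{sec:pf2}

\noindent\emph{Convention}: By rescaling, we take $\Lambda=1$ and $\sz(T)=1$. Each coordinate of $\gamma$ enters at most $q$ rows, so $\gamma\mapsto A$ is $\sqrt q$-Lipschitz for the Hilbert--Schmidt norm. By (T1), $\|\Sigma_{ij}\|_\op\le1$ and the covariance operator of $A$ has norm at most $q$. Hence $G$ is also a $\sqrt q$-Lipschitz image of a standard Gaussian vector. Sums over $i\sim j$ run over ordered pairs, of which there are at most $mq$. We write $\nabla_j$ for the gradient with respect to the $j$-th row of a matrix.

\subsection{Stein kernels and the associated seminorm}

\begin{lemma}\label{lem:stein}
There are random $n\times n$ matrices $\tau_{ij}$ with the following properties.
\begin{enumerate}
\item $\E[a_ih(A)]=\sum_j\E[\tau_{ij}\nabla_jh(A)]$ for every $C^1$ function $h$ with bounded gradient. In particular, $\E\tau_{ij}=\Sigma_{ij}$.
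\item $\tau_{ij}$ is a function of $\gamma_{I_i\cup I_j}$, vanishes unless $i\sim j$, and satisfies $\|\tau_{ij}\|_\op\le1$.
\item $\Var\langle\tau_{ij},H\rangle\le25\|H\|_\HS^2$ for every $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_i\in\R^{n\times d}$ be the Jacobian of $\gamma\mapsto a_i$. With $\gamma'$ standard Gaussian, put
\[
\bar J_i(x)=\int_0^1\E J_i\big(\rho x+\sqrt{1-\rho^2}\,\gamma'\big)\,d\rho,\qquad \tau_{ij}=\bar J_i(\gamma)J_j(\gamma)^\top.
\]
Part (1) follows from (T6) and the chain rule. The matrices $J_i,\bar J_i$ have norm at most one, depend only on $\gamma_{I_i}$, and vanish outside the columns in $I_i$. This gives (2).

For (3), fix $v\in\R^n$. The Jacobian of $x\mapsto\E J_i(\rho x+\sqrt{1-\rho^2}\gamma')^\top v$ is
\[
\frac{\rho}{\sqrt{1-\rho^2}}\,\E\Big[J_i\big(\rho x+\sqrt{1-\rho^2}\gamma'\big)^\top v\,\gamma'^\top\Big].
\]
By Bessel's inequality, the expectation has Hilbert--Schmidt norm at most $\|v\|$. Since $\int_0^1\rho(1-\rho^2)^{-1/2}d\rho=1$, we obtain $\|\nabla(\bar J_i^\top v)\|_\HS\le\|v\|$ at every point.

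Let $\mathsf{div}^*$ be the Gaussian divergence of (T6), so that $\mathsf{div}^*(\bar J_i^\top v)=v^\top a_i$. For the vector field $U=\bar J_i^\top Ha_j$, the product rule gives
\[
\mathsf{div}^*U=a_i^\top Ha_j-\langle\tau_{ij},H\rangle.
\]
We have $\|U\|\le\|Ha_j\|$, $\|\nabla U\|_\HS\le\|H\|_\HS+\|Ha_j\|$, and $\E\|Ha_j\|^2\le\|H\|_\HS^2$. So (T6) gives $\E(\mathsf{div}^*U)^2\le5\|H\|_\HS^2$. By (T1),
\[
\Var(a_i^\top Ha_j)\le\E\big(\|Ha_j\|+\|H^\top a_i\|\big)^2\le4\|H\|_\HS^2.
\]
Since $2+\sqrt5\le5$, (3) follows.
\end{proof}

Put $\bar\tau_{ij}=\tau_{ij}-\Sigma_{ij}$. For $c\in\R^n$, define the deterministic seminorms
\[
\sN(v)=\frac1m\sum_{i\sim j}\sup_{\|v'\|\le1}\big(\E(v^\top\bar\tau_{ij}v')^2\big)^{1/2},\qquad \sM_c(v)=\frac1m\sum_{i\sim j}|v^\top\Sigma_{ij}c|.
\]
Clearly $\sM_c(v)\le q\|c\|\|v\|$ and $\E\sM_c(g)\le q\|c\|$ for $g\sim N(0,I_n)$.

\begin{lemma}\label{lem:norm}
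We have $\E\sN(g)\le Cq\sqrt{\log(2n)}$. Moreover, there is a random variable $Z\ge0$ with $\E Z\le C\sqrt\eps$ such that, simultaneously for all $v,v'$,
\begin{equation}\label{eq:ulln}
\frac1m\sum_{i\sim j}|v^\top\bar\tau_{ij}v'|\le\big(\sN(v)+Z\|v\|\big)\|v'\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\sim j$. Expand $\bar\tau_{ij}=\sum_k\xi_kM_k$, with at most $n^2$ orthonormal random variables $\xi_k$ and deterministic matrices $M_k$. The corresponding summand of $\sN(v)$ is the operator norm of the matrix $Y(v)$ with rows $v^\top M_k$. This matrix is linear in $v$, and
\[
\E Y(g)^\top Y(g)=\E\bar\tau_{ij}^\top\bar\tau_{ij},\qquad \E Y(g)Y(g)^\top=\big(\langle M_k,M_l\rangle\big)_{k,l}.
\]
The first matrix has norm at most $4$. The norm of the second is $\sup_{\|H\|_\HS=1}\sum_k\langle M_k,H\rangle^2$, which is at most $25$ by Lemma \ref{lem:stein}(3). So (T5) gives $\E\|Y(g)\|_\op\le C\sqrt{\log(2n)}$. Summing over pairs proves the first claim.

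For the second, let
\[
Z=\frac1m\sup_{\|v\|,\|v'\|\le1}\sum_{i\sim j}\big(|v^\top\bar\tau_{ij}v'|-\E|v^\top\bar\tau_{ij}v'|\big).
\]
Then \eqref{eq:ulln} holds by homogeneity. Each set $I_i\cup I_j$ meets the corresponding set of at most $4q^2$ pairs, including its own. We can therefore split the pairs into at most $4q^2$ classes, within each of which the $\bar\tau_{ij}$ are independent. By symmetrization and contraction \cite[Chapters 4 and 6]{LT}, followed by (T5), a class $\mathcal C$ contributes to $m\E Z$ at most
\[
2\,\E\Big\|\sum_{(i,j)\in\mathcal C}\epsilon_{ij}\bar\tau_{ij}\Big\|_\op\le C\sqrt{|\mathcal C|\log(2n)},
\]
where the $\epsilon_{ij}$ are independent signs. By Cauchy--Schwarz, $m\E Z\le C\sqrt{q^3m\log(2n)}$.
\end{proof}

\subsection{Smoothing along a tree}
Let $S\subset\R^n$ be finite. A \emph{tree on $S$} is a finite rooted tree whose nodes are labelled by subsets of $S$. The root is labelled $S$ and is not a leaf, the children of a node partition it, and the leaves are singletons. Give the root the base point $v_S=0$, and every other node $P$ a base point $v_P\in P$. Give each non-leaf node $P$ a number $\beta_P>0$, and let $k_P$ be its number of children. Below, $\sum_{P\ni v}$ runs over the non-leaf nodes containing $v$. Put
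\[
\cK_P=\conv\{u(v-v_P)^\top:u\in[-1,1]^m,\ v\in P\}\subset\R^{m\times n}.
\]
For a bilinear form $\cB$ on $\R^{m\times n}$, let $\|\cB\|_P=\sup_{Y,Y'\in\cK_P}|\cB(Y,Y')|$. We pair $\cB$ with tensors through $\langle\cB,Y\otimes Y'\rangle=\cB(Y,Y')$.

\begin{lemma}\label{lem:smooth}
For each $v\in S$, let $H_v:\R^m\to\R$ be smooth with bounded second derivatives and $\nabla H_v\in[-1,1]^m$. There is a smooth function $V:\R^m\times\R^{m\times n}\to\R$, with bounded first and second derivatives, such that at every point $(z,X)$:
\begin{enumerate}
\item $\big|V(z,X)-\min_{v\in S}H_v(z+Xv)\big|\le\max_{v}\sum_{P\ni v}(2m+\log k_P)/\beta_P$;
\item $|\langle\cB,\nabla_X^2V\rangle|\le7\max_v\sum_{P\ni v}\beta_P\|\cB\|_P$ for every bilinear form $\cB$;
\item $\nabla_z\nabla_XV\in3\beta_S\conv\{u\otimes Y:u\in[-1,1]^m,\ Y\in\cK_S\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in\R^m$ have independent coordinates with the logistic density $\pi(t)=e^{-t}/(1+e^{-t})^2$. Then $\E|\zeta_i|\le2$ and $-\pi'(t)/\pi(t)=\tanh(t/2)$. Put $\sigma=(\tanh(\zeta_i/2))_{i}\in[-1,1]^m$.

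We define functions $V_P$ from the leaves upwards. For a leaf, let $V_{\{v\}}(z,X)=H_v(z)$. For a non-leaf node $P$ with children $Q$, write $\beta=\beta_P$ and $\Delta_Q=v_Q-v_P$, and let
\[
W_Q(z,X)=\E V_Q(z+X\Delta_Q+\zeta/\beta,\,X),\qquad V_P=-\frac1\beta\log\sum_Qe^{-\beta W_Q}.
\]
Finally, let $V=V_S$.

We claim that the gradient $(\nabla_zV_P,\nabla_XV_P)$ always lies in
\[
\hat\cK_P=\conv\big\{(u,\,u(v-v_P)^\top):u\in[-1,1]^m,\ v\in P\big\}.
\]
This is clear for leaves. The linear map $(u,Y)\mapsto(u,u\Delta_Q^\top+Y)$ sends $\hat\cK_Q$ into $\hat\cK_P$, so the chain rule gives $\nabla W_Q\in\hat\cK_P$. The gradient of $V_P$ is a convex combination of the $\nabla W_Q$. This proves the claim.

In particular, $V_Q$ is $1$-Lipschitz in $z$ for the $\ell_1$ norm. Averaging over $\zeta$ thus changes it by at most $2m/\beta$. The soft minimum differs from the minimum by at most $(\log k_P)/\beta$. By induction, $V_P$ approximates $\min_{v\in P}H_v(z+X(v-v_P))$ with the sum of these errors, which gives (1).

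For the Hessian, integrate by parts in $\zeta$. This replaces one derivative in $z$ by the factor $\beta\sigma$, and yields
\begin{align*}
\nabla_X^2W_Q&=\E\nabla_X^2V_Q+\beta\,\E\big[(\sigma\Delta_Q^\top)\otimes(\nabla_zV_Q\Delta_Q^\top)+(\sigma\Delta_Q^\top)\otimes\nabla_XV_Q+\nabla_XV_Q\otimes(\sigma\Delta_Q^\top)\big],\\
\nabla_z\nabla_XW_Q&=\beta\,\E\big[\sigma\otimes(\nabla_zV_Q\Delta_Q^\top+\nabla_XV_Q)\big].
\end{align*}
The matrices $\sigma\Delta_Q^\top$, $\nabla_zV_Q\Delta_Q^\top$ and $\nabla_zV_Q\Delta_Q^\top+\nabla_XV_Q$ lie in the symmetric convex set $\cK_P$. Consequently $\nabla_XV_Q\in2\cK_P$, and
\[
|\langle\cB,\nabla_X^2W_Q\rangle|\le\sup|\langle\cB,\nabla^2_XV_Q\rangle|+5\beta\|\cB\|_P.
\]
With the probability weights $\omega_Q\propto e^{-\beta W_Q}$,
\[
\nabla^2V_P=\sum_Q\omega_Q\nabla^2W_Q-\beta\Big(\sum_Q\omega_Q\nabla W_Q\otimes\nabla W_Q-\nabla V_P\otimes\nabla V_P\Big).
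\]
The second term contributes at most $2\beta\|\cB\|_P$ to the pairing with $\cB$, so (2) follows by induction. The mixed block of the same formula at the root gives (3).
\end{proof}

\subsection{Comparison on one cell}
Let $X\in\{A,G'\}$. When $X=G'$, use the deterministic kernel $\tau_{ij}=\Sigma_{ij}$, for which Lemma \ref{lem:stein}(1) is Gaussian integration by parts and \eqref{eq:ulln} is trivial. Let $\cB(Y,Y')=\sum_{i\sim j}y_i^\top\bar\tau_{ij}y_j'$, where $y_i,y_j'$ denote rows. For $V$ as in Lemma \ref{lem:smooth} and $0<t<1$, integration by parts in $X$ and in $G$ gives
\begin{equation}\label{eq:interp}
\frac{d}{dt}\E V\big(Xc,\sqrt tX+\sqrt{1-t}\,G\big)=\frac12\E\langle\cB,\nabla_X^2V\rangle+\frac1{2\sqrt t}\,\E\sum_{i\sim j}(\partial_{z_j}\nabla_iV)^\top\tau_{ij}c.
\end{equation}
Here $\nabla_X$ and $\nabla_i$ act on the matrix argument of $V$.

\begin{lemma}\label{lem:cell}
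Let $\eps\le1$ and $\|c\|\le1$. Let $S$ be finite, with $\rad(S)\le2$, $\sw(S)\le\sqrt m$, and $\sN(v)+\sM_c(v)\le4\eps^{1/5}$ for all $v\in S$. For $X\in\{A,G'\}$ and every admissible $F$ on $S$,
\[
\Big|\E\min_{v\in S}F(v,Xc+Xv)-\E\min_{v\in S}F(v,Xc+Gv)\Big|\le C\eps^{1/10}.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $H_v=mF(v,\cdot)$ satisfies the hypotheses of Lemma \ref{lem:smooth}.

\emph{Step 1: the tree.} Take partitions $(\mathcal A_l)$ of $S$ from (T2). We may assume that they consist of singletons for large $l$. Let $l_0$ be the least integer with $2^{l_0}\ge m$. For $k\ge1$, use (T4) and Lemma \ref{lem:norm} to split each $D\in\mathcal A_{l_0+k}$ into at most $e^m$ pieces of $\sN$-diameter at most $C\sqrt\eps\diam D$. The nodes at depth $k$ are the nonempty intersections of these pieces with the non-leaf nodes at depth $k-1$.

For a node $P$ at depth $k\ge1$, let $d_P$ be the diameter of the member of $\mathcal A_{l_0+k}$ containing it. Declare $P$ a leaf when $d_P=0$. A node at depth $k\ge0$ has $\log k_P\le C2^km$. If $P_k(v)$ is the node at depth $k$ containing $v$, then (T2) gives
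\begin{equation}\label{eq:chain}
\sum_{k\ge1}2^{k/2}d_{P_k(v)}\le C2^{-l_0/2}\sw(S)\le C.
\end{equation}
Choose $\beta_S=\eps^{-1/10}$, and $\beta_P=2^{k/2}\eps^{-1/4}/d_P$ for non-leaf nodes at depth $k\ge1$.

\emph{Step 2: the approximation error.} By Lemma \ref{lem:smooth}(1) and \eqref{eq:chain}, the error in replacing the minimum by $V$ is at most $Cm(\eps^{1/10}+\eps^{1/4})$.

\emph{Step 3: the derivative.} The supremum defining $\|\cB\|_P$ may be taken over the generators of $\cK_P$. Thus \eqref{eq:ulln} gives
\[
\|\cB\|_S\le Cm(\eps^{1/5}+Z),\qquad \|\cB\|_P\le Cm(\sqrt\eps+Z)d_P^2\quad\text{at depth }k\ge1.
\]
By Lemma \ref{lem:smooth}(2) and \eqref{eq:chain},
\[
\E|\langle\cB,\nabla_X^2V\rangle|\le Cm\,\E\big[\eps^{-1/10}(\eps^{1/5}+Z)+\eps^{-1/4}(\sqrt\eps+Z)\big]\le Cm\eps^{1/10}.
\]
By Lemma \ref{lem:smooth}(3) and \eqref{eq:ulln}, the last sum in \eqref{eq:interp} is bounded in absolute value by
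\[
3\beta_S\max_{v\in S}\sum_{i\sim j}|v^\top\tau_{ij}c|\le3m\beta_S\max_{v\in S}\big(\sN(v)+\sM_c(v)+2Z\big).
\]
Its expectation is at most $Cm\eps^{1/10}$. Integrate \eqref{eq:interp} over $t$, add the error from Step 2, and divide by $m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pin}}
Put $\eta=\eps^{1/5}$. For a finite set $S$, let $c(S)$ be the point of least norm in $\conv S$. If $S'\subset S$, then
\begin{equation}\label{eq:energy}
\|c(S')\|^2\ge\|c(S)\|^2+\|c(S')-c(S)\|^2.
\end{equation}

By (T4) and Lemma \ref{lem:norm}, we can split $T$ into $\exp(Cq^2\eta^{-2}\log(2n))$ sets of $\sN$-diameter at most $\eta$. Apply the following procedure to each such set $S$. Using (T4), split $S$ into $\exp(Cq^2/\eta^2)$ pieces of $\sM_{c(S)}$-diameter at most $\eta$. Call a piece $S'$ final if $\|c(S')-c(S)\|\le\eta/q$. Apply the procedure again to each piece that is not final.

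By \eqref{eq:energy}, the procedure stops after at most $1+q^2/\eta^2$ rounds. The final pieces form a partition $(T_\nu)_{\nu\le N}$ with
\[
\log N\le Cq^4\eta^{-4}\log(2n).
\]
Let $c_\nu=c(T_\nu)$, and let $S$ be the set from which $T_\nu$ was split. Passing to a convex hull does not increase a seminorm diameter. So, for $w\in T_\nu$, we have $\sN(w-c_\nu)\le\eta$ and
\[
\sM_{c_\nu}(w-c_\nu)\le\sM_{c(S)}(w-c_\nu)+2q\|c_\nu-c(S)\|\le3\eta.
\]
Lemma \ref{lem:cell} therefore applies to $T_\nu-c_\nu$. With $\Phi_\nu(X)=\min_{w\in T_\nu}F(w,Xw)$, it gives
\[
\Big|\E\Phi_\nu(X)-\E\min_{w\in T_\nu}F\big(w,Xc_\nu+G(w-c_\nu)\big)\Big|\le C\eps^{1/10}.
\]
Each $\Phi_\nu(X)$ is a $\sqrt{q/m}$-Lipschitz function of a standard Gaussian vector. By (T1),
\[
\E\max_\nu|\Phi_\nu(X)-\E\Phi_\nu(X)|\le\sqrt{2q\log(2N)/m}\le C\sqrt\eps/\eta^2=C\eps^{1/10}.
\]
Since $\Phi_F=\min_\nu\Phi_\nu$, the proposition follows. \qed

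\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:opt}}
An infimum of continuous functions on $\R^{m\times n}$ equals the infimum over a countable subfamily. By dominated convergence, it suffices to prove the upper bound for finite subsets of $T$. For such a subset, the function
\[
h_\nu(z)=\E\min_{w\in T_\nu}F\big(w,z+G(w-c_\nu)\big)
\]
is $1$-Lipschitz for $\|\cdot\|_1/m$. Hence $|\E h_\nu(Ac_\nu)-\E h_\nu(G'c_\nu)|\le\bar d(Ac_\nu,Gc_\nu)$. Since $c_\nu\in\conv T$, the upper bound follows from Proposition \ref{prop:pin}, applied to $A$ and to $G'$.

Next let $S\subset T$. Adding a constant $M$ to a cost outside $S$ and letting $M\to\infty$ shows that $\sD(S)\le\sD(T)$. Kantorovich duality gives $\sD(\{w\})\ge\bar d(Aw,Gw)$. This proves the lower bound.

For the corollary, suppose that a minimizer lies in $S$. Then the optima over $S$ and over $T$ coincide, so their deviations from the two Gaussian expectations add up to at least $\rho$. Markov's inequality finishes the proof. \qed

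\subsection{Proof of Proposition \ref{prop:pointwise}}
Use the tree with root $\{w\}$ and one leaf, and take $c=0$ in \eqref{eq:interp}. Lemma \ref{lem:smooth} and Kantorovich duality give, for every $\beta>0$,
\[
\bar d(Aw,Gw)\le\frac4\beta+\frac{7\beta}{2m}\sum_{i\sim j}\E|w^\top\bar\tau_{ij}w|.
\]
The kernel in Lemma \ref{lem:stein} is $\tau_{ij}=B_iDB_j^\top$, where $D$ is diagonal with independent entries in $[-1,1]$. Hence $\E|w^\top\bar\tau_{ij}w|\le\|B_i^\top w\|_4\|B_j^\top w\|_4$. Optimize over $\beta$. \qed

\section{Proofs for Section \ref{sec:ts}}\label{sec:pf3}

\noindent\emph{Convention}: Constants may depend on $\alpha$. In proving Theorem \ref{thm:ts}, we take $\Lambda=1$ and $\sz(T)\le1$. As before, we may assume that $T$ is finite, and then that $\min f=0$. Ties between minimizers are broken by a fixed ordering of $T$. Put
\[
p=\lceil\delta^{-1/40}\rceil,\qquad L=p^4,\qquad M=p^{5/2},\qquad B=\lfloor m/L\rfloor.
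\]
The truncation argument below shows that $A$ and $G$ are $C$-sub-Gaussian. By (T3), the theorem is then trivial unless $\delta$ is smaller than a fixed constant. We may thus assume that $B\ge L$ and $(2p)^5\delta\le1$. Note that $1/m\le C\delta\le Cp^{-40}$.

We use two consequences of H\"older's inequality. Sub-Gaussian constants are subadditive. Also, if the rows of a matrix are $\kappa$-sub-Gaussian and fall into $k$ classes of independent rows, then the matrix is $\kappa\sqrt k$-sub-Gaussian.

\subsection{Reduction to a finite window}
Let $A^{(k)}$ have rows $a_i^{(k)}=\E[a_i\mid\gamma_{i-k+1},\dots,\gamma_i]$. Each row is a centered $2$-Lipschitz function of its window. Given $\gamma_{i-k+1},\dots,\gamma_i$, the difference $a_i^{(2k)}-a_i^{(k)}$ is centered and is Lipschitz in the earlier inputs, with constant
\[
\Big(\sum_{l\ge k}(1+l)^{-2-2\alpha}\Big)^{1/2}\le k^{-1/2-\alpha}.
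\]
Differences whose indices are congruent modulo $2k$ are independent. By (T1), $A^{(2k)}-A^{(k)}$ is therefore $\sqrt2k^{-\alpha}$-sub-Gaussian. Summing over dyadic scales shows that $A-A^{(k)}$ is $Ck^{-\alpha}$-sub-Gaussian. Since $A^{(1)}$ has independent rows, $A$ and all $A^{(k)}$ are $C$-sub-Gaussian.

Let $(G,G^{(p)})$ be jointly Gaussian with the covariance of $(A,A^{(p)})$. The same bounds hold for this pair. By (T3) and Cauchy--Schwarz, for $X\in\{A,G\}$ and admissible $F$,
\begin{equation}\label{eq:trunc}
\E|\Phi_F(X)-\Phi_F(X^{(p)})|+\E|\Psi(X)-\Psi(X^{(p)})|+\sup_{\|w\|\le1}\bar d(Xw,X^{(p)}w)\le Cp^{-\alpha}.
\end{equation}
The matrix $A^{(p)}$ satisfies Assumption \ref{as:local} with $q=2p$ and $\Lambda=2$, so that
\begin{equation}\label{eq:eps}
\eps^{1/10}\le Cp^{-7/2}.
\end{equation}
Theorem \ref{thm:ts}(1) now follows from Theorem \ref{thm:main} and \eqref{eq:trunc}.

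For part (2), we write $A,G$ for $A^{(p)},G^{(p)}$ from now on. The process $G$ also has a finite-window representation. To see this, define, for $0\le l<p$,
\[
D_{k,l}=\E[a_{k+l}\mid\gamma_j,\,j\le k]-\E[a_{k+l}\mid\gamma_j,\,j<k].
\]
Then $a_i=\sum_{l<p}D_{i-l,l}$. The vectors $(D_{k,l})_{l<p}$ are identically distributed and are uncorrelated for different $k$. Replace them by independent Gaussian vectors $(K_l\tilde\gamma_k)_{l<p}$ with the same covariance, where $\tilde\gamma_k$ is standard Gaussian. This gives $g_i=\sum_{l<p}K_l\tilde\gamma_{i-l}$. The Lipschitz constant of this map is $\|\E a_ia_i^\top\|_\op^{1/2}\le2$.

\subsection{Reduction to independent blocks}
For $b\in[B]$, let $X_b$ be the submatrix of $X$ with rows $(b-1)L+p,\dots,bL$. Call these rows \emph{retained}, and put
\[
\Psi^\circ(X)=\min_{w\in T}\Big\{\frac1m\sum_{b=1}^B\|X_bw\|^2+f(w)\Big\}.
\]
For $X\in\{A,G\}$, the blocks $X_b$ are i.i.d. Few rows are discarded, but even one row can contribute a constant to $\|Xw\|^2/m$ for some $w\in T$. The next lemma shows that discarding them does not affect the optimum.

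\begin{lemma}\label{lem:blocks}
For $X\in\{A,G\}$, we have $0\le\E\Psi(X)-\E\Psi^\circ(X)\le C/p$.
\end{lemma}

\begin{proof}
The first inequality is clear. Write $X=X(\gamma)$ in finite-window form, with rows $x_i(\gamma)$, and let $\hat w$ attain $\Psi^\circ(X)$. Let $\gamma'$ be an independent copy of $\gamma$. For $1\le t\le p^2$, put
\[
R_t=\big\{k\in\Z:\operatorname{dist}\big(k,\,L\Z\cup[BL,\infty)\big)\le tp\big\}.
\]
Let $\gamma^t$ equal $\gamma'$ on $R_t$ and $\gamma$ elsewhere. Since $\gamma^t$ has the law of $\gamma$,
\begin{equation}\label{eq:resample}
\E\Psi(X)\le\E\Big[\frac1m\sum_{i=1}^m\big(x_i(\gamma^t)^\top\hat w\big)^2+f(\hat w)\Big].
\end{equation}
We sort the rows by the position of their windows.

Rows whose window avoids $R_t$ are unchanged. They are also retained, because the window of every discarded row lies in $R_1$. Together with $f(\hat w)$, they contribute at most $\E\Psi^\circ(X)$ to \eqref{eq:resample}.

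Rows whose window lies in $R_t$ are independent of $\hat w$. There are at most $C(mp^3/L+L)\le Cm/p$ of them, so they contribute at most $C/p$.

Let $E_t$ be the set of remaining rows. The distance in the definition of $R_t$ varies by less than $p$ over a window, so the sets $E_t$ are disjoint. Let $Y$ be the matrix whose $i$-th row is $x_i(\gamma^t)$ if $i\in E_t$ for some $t$, and zero otherwise. Its rows are $2$-sub-Gaussian, and rows congruent modulo $p$ are independent. By (T3),
\[
\sum_{t=1}^{p^2}\E\sum_{i\in E_t}\big(x_i(\gamma^t)^\top\hat w\big)^2\le\E\max_{w\in T}\|Yw\|^2\le Cpm.
\]
Averaging \eqref{eq:resample} over $t$ proves the lemma.
\end{proof}

\subsection{Comparison for independent blocks}
Let $\psi_M(x)=x\min(x,M)$ for $x\ge0$. This function is strictly increasing and $2M$-Lipschitz, and $0\le x^2-\psi_M(x)\le x^4/M^2$.

\begin{lemma}\label{lem:loo}
Let $r_1,\dots,r_B$ be independent random vector-valued functions on a finite set, with $\E\|r_b(w)\|^4\le\kappa$ for all $b$ and $w$. For every deterministic $f$,
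\[
0\le\E\min_w\Big\{\frac1m\sum_b\|r_b(w)\|^2+f(w)\Big\}-\E\min_w\Big\{\frac1m\sum_b\psi_M(\|r_b(w)\|)+f(w)\Big\}\le\frac{B\kappa}{mM^2}.
\]
\end{lemma}

\begin{proof}
Let $\hat w$ minimize the second cost, and let $w^b$ minimize it with the $b$-th term omitted. Adding the two optimality inequalities gives $\psi_M(\|r_b(\hat w)\|)\le\psi_M(\|r_b(w^b)\|)$. Since $w^b$ is independent of $r_b$, we get $\E\|r_b(\hat w)\|^4\le\kappa$. Now evaluate the first cost at $\hat w$.
\end{proof}

\begin{lemma}\label{lem:iid}
We have $|\E\Psi^\circ(A)-\E\Psi^\circ(G)|\le C/p$.
\end{lemma}

\begin{proof}
Let $z_b$ be the part of $z\in\R^m$ indexed by the $b$-th block. The cost
\[
F(w,z)=\frac1{2M}\Big\{\frac1m\sum_b\psi_M(\|z_b\|)+f(w)\Big\}
\]
is admissible, so Proposition \ref{prop:pin} applies to it. Lemma \ref{lem:loo} applies both to $r_b(w)=X_bw$ and to $r_b(w)=X_bc_\nu+G_b(w-c_\nu)$, with $\kappa=CL^2$. Using \eqref{eq:eps}, we get for $X\in\{A,G'\}$
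\begin{equation}\label{eq:hybrid}
\Big|\E\Psi^\circ(X)-\min_\nu\E\,\Theta_\nu\big(\mathbf X(c_\nu)\big)\Big|\le C\Big(Mp^{-7/2}+\frac L{M^2}\Big)\le\frac Cp.
\end{equation}
Here $\mathbf X(v)$ is the $B\times(L-p+1)$ matrix with rows $X_bv$, and
\[
\Theta_\nu(Y)=\E\min_{w\in T_\nu}\Big\{\frac1m\|Y+\mathbf G(w-c_\nu)\|_\HS^2+f(w)\Big\}.
\]

The blocks $G_b$ are i.i.d.\ centered Gaussian matrices. Hence $\Theta_\nu(OY)=\Theta_\nu(Y)$ for every orthogonal $B\times B$ matrix $O$. Since $c_\nu\in\conv T$, (T3) gives $\E\max_{w\in T_\nu}\|\mathbf G(w-c_\nu)\|_\HS\le C\sqrt m$. Therefore
\[
|\Theta_\nu(Y)-\Theta_\nu(Y')|\le\frac1m\min_O\|OY-Y'\|_\HS\,\big(\|Y\|_\HS+\|Y'\|_\HS+C\sqrt m\big).
\]
As $B\ge L$, the polar decomposition and (T7) give
\[
\min_O\|OY-Y'\|_\HS^2\le\big\|(Y^\top Y)^{1/2}-(Y'^\top Y')^{1/2}\big\|_\HS^2\le\sqrt L\,\|Y^\top Y-Y'^\top Y'\|_\HS.
\]

Take $Y=\mathbf A(c_\nu)$ and $Y'=\mathbf G'(c_\nu)$. Both have i.i.d.\ rows whose norms have fourth moment at most $CL^2$, and $\E Y^\top Y=\E Y'^\top Y'$. Thus $\E\|Y^\top Y-Y'^\top Y'\|_\HS\le CL\sqrt B\le C\sqrt{mL}$. Also $\E\|Y\|_\HS^2=\E\|Y'\|_\HS^2\le Cm$. By Cauchy--Schwarz,
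\[
|\E\Theta_\nu(Y)-\E\Theta_\nu(Y')|\le CL^{1/2}m^{-1/4}\le C/p.
\]
Together with \eqref{eq:hybrid}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ts}(2)}
Lemmas \ref{lem:blocks} and \ref{lem:iid} give $|\E\Psi(A)-\E\Psi(G)|\le C/p$ for the truncated processes. Since $f\ge0$, the function $\sqrt{\Psi}$ is $m^{-1/2}$-Lipschitz for the Hilbert--Schmidt norm. By (T1), $\Var\sqrt{\Psi(A)}\le Cp/m$. Since $\E\Psi(A)\le C$, it follows that
\[
\E|\Psi(A)-\E\Psi(A)|\le C\sqrt{p/m}\le C/p.
\]
Adding \eqref{eq:trunc} gives a total error of at most $Cp^{-\alpha}\le C\delta^{\alpha/40}$. \qed

\subsection{Proofs of Corollaries \ref{cor:est} and \ref{cor:linear}}
Part (1) of Corollary \ref{cor:est} follows as in Corollary \ref{cor:opt}, because $\sz(S)\le\sz(T)$. For part (2), strong convexity gives, for every matrix $X$ and $t>0$,
\[
0\le t\,h(\hat w_X)-\big(\Psi_{T,f+th}(X)-\Psi_{T,f}(X)\big)\le\frac{t^2}{2\kappa}.
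\]
Apply Theorem \ref{thm:ts}(2) to $f$ and to $f+th$, which need not be convex. This gives $\E|h(\hat w_A)-\E h(\hat w_G)|\le2\mathcal E/t+t/(2\kappa)$. Take $t=2\sqrt{\kappa\mathcal E}$.

For Corollary \ref{cor:linear}, fix $s\in(0,1)$ and add an independent $N(0,s^2)$ variable to each coordinate of each $\chi_k$. The convolution of $N(0,s^2)$ with a law on $[-1,1]$ is a Lipschitz image of $N(0,1)$, with a constant depending only on $s$ \cite{MiS}. So Theorem \ref{thm:ts} applies to the perturbed process. By subadditivity over lags, $A$ is $C\Lambda$-sub-Gaussian and the perturbation is $C\Lambda s$-sub-Gaussian. The same holds for their Gaussian analogues. By (T3), the perturbation changes each optimum by at most $C\Lambda^2s\,\sz(T)^2$ in $L^1$. Let $\delta\to0$ and then $s\to0$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
(1) Let $T$ consist of the first $\lfloor e^{\kappa m}\rfloor$ coordinate vectors, for a small fixed $\kappa>0$. Then $\sz(T)\le1+\sqrt{2\kappa}$. For $X\in\{A,G\}$, $\Psi_{T,0}(X)$ is the minimum of $|T|$ independent averages of $m$ copies of $X_{11}^2$. By Cram\'er's theorem, it converges in probability to the point $x<1$ at which the rate function of $X_{11}^2$ equals $\kappa$. As $\kappa\to0$, we have $1-x\sim(2\kappa\Var X_{11}^2)^{1/2}$. The variance is $4/5$ for $A$ and $2$ for $G$, so the limits differ for small $\kappa$.

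(2) Let $\chi\in\R^n$ have independent coordinates uniform on $[-\sqrt3,\sqrt3]$. It is a $\sqrt2$-Lipschitz image of a standard Gaussian vector $\gamma_0$. With $\gamma_1,\dots,\gamma_m$ further independent standard Gaussian vectors, put $a_i=\gamma_i+\chi/\sqrt m$ and $T=[-1,1]^n/\sqrt n$. The Gaussian analogue has rows $\gamma_i+\gamma_0/\sqrt m$, so $\bar d(Aw,Gw)\le2/\sqrt m$ on $T$. For the admissible cost $F(w,z)=\mathbf 1^\top z/m+t\,\mathbf 1^\top w/\sqrt n$,
\[
\E\Phi_F(A)=-\E|\gamma_{1,1}+\chi_1+t|,\qquad \E\Phi_F(G)=-\E|\gamma_{1,1}+\gamma_{0,1}+t|.
\]
These do not depend on $m$. The function $t\mapsto\E|Y+t|$ determines the law of $Y$, so they differ for some $t$. \qed

\appendix
\section{Technical tools}\label{sec:tools}

Below, $\gamma$ and $g$ are standard Gaussian vectors.

\begin{enumerate}
\item[(T1)] \emph{Gaussian concentration} \cite[Chapters 3 and 5]{BLM}. We have $\Var h(\gamma)\le\E\|\nabla h(\gamma)\|^2$. If $h$ is $\kappa$-Lipschitz, then $\E e^{t(h(\gamma)-\E h(\gamma))}\le e^{t^2\kappa^2/2}$ for all $t$.

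\item[(T2)] \emph{Majorizing measure theorem} \cite[Chapter 2]{Tal}. Every finite $S\subset\R^n$ has successively finer partitions $\mathcal A_l$, with $|\mathcal A_l|\le2^{2^l}$, such that
\[
\sup_{v\in S}\sum_{l\ge0}2^{l/2}\diam\mathcal A_l(v)\le C\sw(S).
\]
Here $\mathcal A_l(v)$ is the member containing $v$.

\item[(T3)] \emph{Sub-Gaussian Chevet inequality}. If $X\in\R^{m\times n}$ is $\kappa$-sub-Gaussian, then
\[
\E\sup_{w\in T}\|Xw\|^2\le C\kappa^2m\,\sz(T)^2.
\]
This is Talagrand's comparison inequality, in its tail form, for the process $u^\top Xw$, combined with Chevet's inequality \cite[Sections 8.6--8.7]{Ver}.

\item[(T4)] \emph{Dual Sudakov inequality} \cite[Section 3.3]{LT}. For a seminorm $\sN$ on $\R^n$ and $\eta>0$, the Euclidean unit ball is covered by at most $\exp\big(C(\E\sN(g))^2/\eta^2\big)$ sets of $\sN$-diameter at most $\eta$.

\item[(T5)] \emph{Matrix series} \cite[Theorem 4.1.1]{Tro}. For $d_1\times d_2$ matrices $M_k$, and independent signs or standard Gaussian variables $\xi_k$,
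\[
\E\Big\|\sum_k\xi_kM_k\Big\|_\op\le\sqrt{2\log(d_1+d_2)}\,\max\Big\{\Big\|\sum_kM_kM_k^\top\Big\|_\op,\Big\|\sum_kM_k^\top M_k\Big\|_\op\Big\}^{1/2}.
\]

\item[(T6)] \emph{Gaussian integration by parts} \cite[Chapter 2]{NP}. For Lipschitz $\phi,h$ and an independent copy $\gamma'$ of $\gamma$,
\[
\operatorname{Cov}(\phi(\gamma),h(\gamma))=\int_0^1\E\big\langle\nabla\phi(\rho\gamma+\sqrt{1-\rho^2}\gamma'),\nabla h(\gamma)\big\rangle\,d\rho.
\]
For a locally Lipschitz vector field $U$ with $U,\nabla U\in L^2$, the divergence $\mathsf{div}^*U=\gamma^\top U-\operatorname{tr}\nabla U$ satisfies
\[
\E[h\,\mathsf{div}^*U]=\E\langle\nabla h,U\rangle,\qquad \E(\mathsf{div}^*U)^2\le\E\|U\|^2+\E\|\nabla U\|_\HS^2.
\]

\item[(T7)] \emph{Powers--St{\o}rmer inequality} \cite{PS}. For positive semidefinite matrices $P,Q$, the quantity $\|P^{1/2}-Q^{1/2}\|_\HS^2$ is at most the trace norm of $P-Q$.
\end{enumerate}

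\begin{thebibliography}{99}
\small
\bibitem{BMP} M. Banna, F. Merlev\`ede and M. Peligrad, On the limiting spectral distribution for a large class of symmetric random matrices with correlated entries, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{BM} S. Basu and G. Michailidis, Regularized estimation in sparse high-dimensional time series models, \emph{Ann. Statist.} 43 (2015).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, Gaussian approximation of suprema of empirical processes, \emph{Ann. Statist.} 42 (2014).
\bibitem{DNOS} A. De, S. Nadimpalli, R. O'Donnell and R. Servedio, Sparsifying suprema of Gaussian processes, preprint, 2024.
\bibitem{Eld} R. Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, \emph{Geom. Funct. Anal.} 28 (2018).
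\bibitem{Gor} Y. Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\R^n$, \emph{Lecture Notes in Math.} 1317, Springer, 1988.
\bibitem{Gue} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{HS} Q. Han and Y. Shen, Universality of regularized regression estimators in high dimensions, \emph{Ann. Statist.} 51 (2023); arXiv:2206.07936.
\bibitem{HL} H. Hu and Y. M. Lu, Universality laws for high-dimensional learning with random features, \emph{IEEE Trans. Inform. Theory} 69 (2023).
\bibitem{KM} S. B. Korada and A. Montanari, Applications of the Lindeberg principle in communications and statistical learning, \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{LS} S. Lahiry and P. Sur, Universality in block dependent linear models with applications to nonlinear regression, \emph{IEEE Trans. Inform. Theory} 70 (2024).
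\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{MHA} M. E. Mallory, K. H. Huang and M. Austern, Universality of high-dimensional logistic regression and a novel CGMT under dependence with applications to data augmentation, \emph{COLT}, 2025.
\bibitem{MP} S. Mesforush and R. Parhi, Lasso universality under linearly dependent covariates in the sparse regime, arXiv:2608.08390.
\bibitem{MiS} D. Mikulincer and Y. Shenfeld, On the Lipschitz properties of transportation along heat flows, \emph{Lecture Notes in Math.} 2327, Springer, 2023.
\bibitem{MH} B. Moniri and H. Hassani, Asymptotics of linear regression with linearly dependent data, preprint, 2024.
\bibitem{MS} A. Montanari and B. Saeed, Universality of empirical risk minimization, \emph{COLT}, 2022; arXiv:2202.08832.
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
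\bibitem{NPV} I. Nourdin, G. Peccati and F. Viens, Comparison inequalities on Wiener space, \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{OT} S. Oymak and J. A. Tropp, Universality laws for randomized dimension reduction, with applications, \emph{Inf. Inference} 7 (2018); arXiv:1511.09433.
\bibitem{PS} R. T. Powers and E. St{\o}rmer, Free states of the canonical anticommutation relations, \emph{Comm. Math. Phys.} 16 (1970).
\bibitem{Sto} M. Stojnic, A framework to characterize performance of LASSO algorithms, preprint, 2013.
\bibitem{Tal} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}, Springer, 2014.
\bibitem{TAH} C. Thrampoulidis, E. Abbasi and B. Hassibi, Precise error analysis of regularized $M$-estimators in high dimensions, \emph{IEEE Trans. Inform. Theory} 64 (2018).
\bibitem{Tro} J. A. Tropp, An introduction to matrix concentration inequalities, \emph{Found. Trends Mach. Learn.} 8 (2015).
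\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{WHLFM} G. G. Wen, H. Hu, Y. M. Lu, Z. Fan and T. Misiakiewicz, When does Gaussian equivalence fail and how to fix it: non-universal behavior of random features with quadratic scaling, arXiv:2512.03325.
\bibitem{Wu} W. B. Wu, Nonlinear system theory: another look at dependence, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).
\bibitem{YLTL} C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao, Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization, arXiv:2604.03146.
\bibitem{ZLTL} T. Zhang, C. Louart, M. Tiomoko and Z. Liao, An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization, arXiv:2611.27754.
\end{thebibliography}

\end{document}
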